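\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}

\title{Flat deformation of smooth spacetimes with symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By the \emph{flat deformation theorem}, an analytic Lorentzian metric $g$ can locally be deformed into a flat metric $\eta=ag+bH$, where $H$ projects on a spacelike 2-plane. Llosa and Carot showed that $\eta$ can be made to inherit a non-null Killing vector of $g$, or two commuting ones with non-degenerate orbits. Their proofs require analyticity. We prove the inheritance theorem for $C^\infty$ metrics, with no restriction on causal character, for every one- or two-dimensional Lie algebra of conformal Killing vectors whose generators are independent at the given point. For one generator the linearized problem contains an unsolvable operator of Lewy type, and solvability is restored by a suitable choice of spin coefficients. Examples show that neither the independence nor the bound on the dimension can be dropped, and disprove a conjecture of Llosa and Carot.
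\end{abstract}

\section{Introduction}

Llosa and Soler \cite{LS}, extending a three-dimensional result \cite{CLS}, proved that a conformal factor and the square of a 2-form suffice to deform any analytic metric locally into a flat one. For a spacetime $({\cal M},g)$ the deformation can be written \cite{LC1}
\begin{equation}\label{law}
\eta=a\,g+b\,H ,
\end{equation}
where $a$ and $b$ are functions and $H$ is the $g$-orthogonal projector on a spacelike 2-plane. This \emph{extended Kerr-Schild form} has since been used to reduce the nonlinearity of Einstein's equation \cite{Harte}.

The main theorem of Llosa and Carot \cite{LC1} is that a non-null Killing vector of an analytic $g$ can be kept as a Killing vector of the flat metric $\eta$. In \cite{LC2} they obtained the same conclusion for two commuting Killing vectors with timelike orbits, remarking that spacelike orbits are similar and degenerate ones are not. They also conjectured there that any Killing algebra contained in the Poincar\'e algebra can be inherited. All these results rest on the Cauchy-Kovalevskaya theorem, and we know of no version of them for smooth metrics.

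Our purpose is to remove three restrictions. The metric need only be $C^\infty$. The Killing vectors and their orbits may be null, or change causal character. Two Killing vectors need not commute. In particular, \emph{near any point where a conformal Killing vector of a smooth spacetime does not vanish, there is a flat metric (\ref{law}) for which that vector is an inertial time translation.} We do not settle the smooth case without symmetries.

As DeTurck and Yang \cite{DY} did for maps with prescribed distinct principal strains, we treat the map into flat space as an unknown, which gives a first order system. In our problem the strains coincide in pairs and the system is neither hyperbolic nor elliptic. With one Killing vector, its linearization contains a complex vector field that is not locally solvable \cite{Lewy,Hor}. The main step is to show that lower order terms make the full system solvable, with the estimates required by the Nash-Moser theorem \cite{Ham}. The closest precedent we know for this effect is Stein's example \cite{Stein}, where a nonzero constant added to the Kohn Laplacian restores solvability.

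Section \ref{S2} collects the algebra of (\ref{law}), and section \ref{S3} sets up the reduction by the symmetries. The main theorem is stated and proved in section \ref{S4}. Section \ref{S5} extends it to conformal Killing vectors and curved backgrounds, and section \ref{S6} gives examples and counterexamples. The linear analysis is carried out in two appendices. Throughout, the signature is $(-+++)$, ``smooth'' means $C^\infty$, and neighbourhoods are shrunk without comment.

\section{Algebraic properties of the deformation law}\label{S2}

Let $\eta$ be a Lorentzian scalar product on a 4-dimensional vector space. A spacelike 2-plane splits it as $\eta=S_\eta+H_\eta$, where $H_\eta$ is the part along the plane. Letting the plane vary, put
$${\cal Q}(\eta):=\{\alpha S_\eta+\beta H_\eta\;:\;\alpha,\beta>0,\ \alpha\neq\beta\}.$$
If $g=\alpha S_\eta+\beta H_\eta$, then $H=\beta H_\eta$ is the $g$-orthogonal projector on the same plane, and (\ref{law}) holds with $a=1/\alpha$, $b=1/\beta-1/\alpha$. We therefore look for a flat $\eta$ with $g\in{\cal Q}(\eta)$ at every point.

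A null tetrad $\{k,l,m,\bar m\}$ has $\eta(k,l)=-1$ and $\eta(m,\bar m)=1$ as its only nonzero products. It is \emph{adapted} to $Q\in{\cal Q}(\eta)$ if $\re m$ and $\im m$ span the plane. In that case
\begin{equation}\label{eig}
Q(k,\cdot)=\alpha\,\eta(k,\cdot),\qquad Q(l,\cdot)=\alpha\,\eta(l,\cdot),\qquad Q(m,\cdot)=\beta\,\eta(m,\cdot).
\end{equation}
A dot will denote a first order variation.

\begin{proposition}\label{P1}
${\cal Q}(\eta)$ is a 6-dimensional manifold. Its tangent space at $Q$ consists of the symmetric forms with $\dot Q(k,k)=\dot Q(l,l)=\dot Q(m,m)=0$. The variation of an adapted tetrad satisfies
\begin{equation}\label{rot}
\dot Q(k,m)=(\alpha-\beta)\,\eta(\dot k,m),\qquad \dot Q(l,m)=(\alpha-\beta)\,\eta(\dot l,m).
\end{equation}
\end{proposition}

\paragraph{Proof:} Differentiate the tetrad components of $Q$, using (\ref{eig}) and the constancy of those of $\eta$. This gives the three vanishing components, equation (\ref{rot}), $\dot Q(k,l)=-\dot\alpha$ and $\dot Q(m,\bar m)=\dot\beta$. The complex numbers $\eta(\dot k,m)$ and $\eta(\dot l,m)$ parametrize the variations of the plane. Since $\alpha\ne\beta$, the parametrization of ${\cal Q}(\eta)$ by $\alpha$, $\beta$ and the plane has rank 6. \hfill$\Box$

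\begin{proposition}\label{P2}
Let $g$ be a Lorentzian scalar product.
\begin{itemize}
\item[(a)] Let $X\neq0$ and $e\in\R$, with $e$ and $g(X,X)$ not both zero. There is an $\eta$ with $g\in{\cal Q}(\eta)$, $\eta(X,X)=e$ and $\eta(X,k)\,\eta(X,l)\neq0$.
\item[(b)] Let $X_1,X_2$ span a 2-plane $V$. There is an $\eta$ with $g\in{\cal Q}(\eta)$, $\eta(X_1,X_1)>0$, $k,l\notin V$ and $V\cap\spn(\re m,\im m)=0$.
\end{itemize}
\end{proposition}

\paragraph{Proof:} We have to choose two $g$-null directions $k,l$ and the numbers $\alpha,\beta$. Then $H$ is the projector on $\{k,l\}^\perp$, $S=g-H$ and $\eta=S/\alpha+H/\beta$. Recall that a 2-plane contains at most two null directions.

(a) Take $k$ with $g(X,k)\neq0$, and $l\notin\spn(X,k)$ close to $k$. Then $A:=-S(X,X)$ and $B:=H(X,X)$ are positive. The pairs $(1/\alpha,1/\beta)$ with $B/\beta-A/\alpha=e$ form a half-line in the positive quadrant. It lies in the diagonal only if $A=B$ and $e=0$, which is excluded.

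(b) Null vectors span the space, so we can choose $k,l$ with $g(k,\cdot)$ and $g(l,\cdot)$ independent on $V$. This open condition means $V\cap\{k,l\}^\perp=0$. A small change gives also $k\notin V$ and $l\notin V\cup\spn(k,X_1)$. Then $H(X_1,X_1)>0$, and we take $\beta/\alpha$ small. \hfill$\Box$

\section{Spacetimes admitting one or two Killing vectors}\label{S3}

Let $X_A$, $1\le A\le r$, $r\in\{1,2\}$, be a basis of a Lie algebra of Killing vectors of $g$, linearly independent at $p$. For $r=2$ we may assume that $[X_1,X_2]$ is $0$ or $X_1$. For $r=1$ we write $X=X_1$. A tensor field is called \emph{invariant} if its Lie derivatives along the $X_A$ vanish.

\subsection{The quotient manifold}
We identify the local space of orbits with a slice ${\cal S}$ through $p$, transverse to them. It has dimension $n=4-r$ and coordinates $x^i$ centred at $p$. An invariant tensor field is determined by its values along ${\cal S}$, and these are arbitrary. An invariant vector field acts on invariant functions, and so defines a vector field on ${\cal S}$, which we denote by the same letter. No quotient metric is used, so the causal character of the orbits is irrelevant.

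\subsection{The flat model}\label{model}
Let $\eta_p$ be the scalar product on $T_p{\cal M}$ given by proposition \ref{P2}, with $e=-1$ if $r=1$. We need Killing vectors $Y_A$ of Minkowski space $(\R^{1,3},\eta_0)$ with the same brackets as the $X_A$, a point $y_0$, and a linear isometry
$$\iota:(T_p{\cal M},\eta_p)\to\R^{1,3}\qquad\mbox{with}\qquad \iota X_A=Y_A(y_0).$$
In the abelian case take any $\iota$ and the constant fields $Y_A=\iota X_A$. Otherwise write $\eta_0=-2dy^+dy^-+(dy^1)^2+(dy^2)^2$ and put
$$Y_1=c_1\,(y^1\partial_++y^-\partial_1),\qquad Y_2=y^+\partial_+-y^-\partial_-+c_2\,(y^1\partial_++y^-\partial_1),\qquad c_1\ne0 .$$
Then $[Y_1,Y_2]=Y_1$. At $y_0=(c_3,1,0,0)$ these fields are independent, with scalar products $c_1^2$, $c_1c_2$ and $c_2^2+2c_3$. As $\eta_p(X_1,X_1)>0$, the constants can be chosen to reproduce $\eta_p(X_A,X_B)$. Witt's extension theorem then provides $\iota$.

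\subsection{Lift of a map from ${\cal S}$ to ${\cal M}$}
The fields $(X_A,Y_A)$ span an involutive distribution on ${\cal M}\times\R^{1,3}$. Its leaves through the graph of a map $\phi:{\cal S}\to\R^{1,3}$ form the graph of the unique extension $\Phi$ of $\phi$ with $d\Phi(X_A)=Y_A\circ\Phi$. Along ${\cal S}$,
\begin{equation}\label{dPhi}
d\Phi(\partial_i)=\partial_i\phi,\qquad d\Phi(X_A)=Y_A\circ\phi .
\end{equation}
Where $d\Phi$ is invertible, $\eta=\Phi^*\eta_0$ is flat and invariant.

\section{Flat deformation}\label{S4}

This section is devoted to our main result.

\begin{theorem}\label{T1}
Let $g$ be a smooth Lorentzian metric on a 4-manifold. Let $X_A$, $1\le A\le r$, $r\in\{1,2\}$, be a basis of a Lie algebra of Killing vectors, linearly independent at $p$ and of any causal character. Near $p$ there exist smooth invariant functions $a,b$ and a smooth invariant projector $H$ on a spacelike 2-plane such that
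$$\eta=a\,g+b\,H$$
is Lorentzian and flat and admits the $X_A$ as Killing vectors.

If the algebra is abelian, the $X_A$ can be made $\eta$-parallel, with $\eta(X,X)=-1$ when $r=1$. If $g$ and the $X_A$ are analytic, then $a$, $b$ and $H$ can be taken analytic.
\end{theorem}

\subsection{The problem on the quotient manifold}
Let $q\mapsto Q(q)$, with $q$ near $0\in\R^6$, be a chart of ${\cal Q}(\eta_0)$ such that $\iota^*Q(0)=g_p$. Choose an adapted tetrad depending smoothly on $q$. Our unknowns are two maps, $\phi:{\cal S}\to\R^{1,3}$ and $q:{\cal S}\to\R^6$, and the equation is
\begin{equation}\label{main}
{\cal G}(\phi,q):=Q(q)(d\Phi\,\cdot\,,d\Phi\,\cdot\,)=g\qquad\mbox{along }{\cal S}.
\end{equation}
By (\ref{dPhi}), this is a first order system of ten equations in ten unknowns.

A solution near $0$ proves the theorem. Indeed, $d\Phi$ is then invertible because $g$ is non-degenerate, and $\eta=\Phi^*\eta_0$ satisfies $g\in{\cal Q}(\eta)$ along ${\cal S}$. Both metrics are invariant, so this relation holds near $p$, with invariant $a$, $b$ and $H$. The statements on the abelian case follow from the choice of the $Y_A$.

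\subsection{The reduced linear system}
We linearize ${\cal G}$ at any $(\phi,q)$ with $d\Phi$ invertible. Put $G={\cal G}(\phi,q)$ and let $\nabla$ be the connection of $\eta=\Phi^*\eta_0$. Pull the adapted tetrad back by $d\Phi$ and extend it invariantly. Variations $\dot\phi$ correspond bijectively to invariant vector fields $\xi=d\Phi^{-1}\dot\Phi$, and
\begin{equation}\label{lin}
\dot{\cal G}(Z,Z')=\dot Q(d\Phi Z,d\Phi Z')+G(\nabla_Z\xi,Z')+G(Z,\nabla_{Z'}\xi).
\end{equation}
By proposition \ref{P1} and (\ref{eig}), the equation $\dot{\cal G}=\gamma$ reduces to
$$2\alpha\,\eta(\nabla_k\xi,k)=\gamma(k,k),\quad 2\alpha\,\eta(\nabla_l\xi,l)=\gamma(l,l),\quad 2\beta\,\eta(\nabla_m\xi,m)=\gamma(m,m).$$
Its other six components determine $\dot q$ algebraically from $\gamma$ and $\nabla\xi$.

Put $u=\eta(\xi,k)$, $v=\eta(\xi,l)$, $w=\eta(\xi,m)$, and expand $\nabla_kk$, $\nabla_ll$ and $\nabla_mm$ in the tetrad. We obtain the \emph{reduced system} on ${\cal S}$:
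\begin{equation}\label{red}
\begin{aligned}
(k+a_1)\,u-\re(\kappa_1w)&=f_1,\\
(l+a_2)\,v-\re(\kappa_2w)&=f_2,\\
(m+a_3)\,w-\sigma_1u-\sigma_2v&=f_3 .
\end{aligned}
\end{equation}
Here $u,v,a_1,a_2,f_1,f_2$ are real. The values of the $a_j$ will not matter, and
$$\kappa_1=2\eta(\nabla_kk,\bar m),\quad \kappa_2=2\eta(\nabla_ll,\bar m),\quad \sigma_1=\eta(\nabla_ml,m),\quad \sigma_2=\eta(\nabla_mk,m).$$
The third equation contains no $\bar w$, because $\eta(\nabla_mm,m)=0$.

Let $c=(k,l,m,a_j,\kappa_j,\sigma_j)$ be the list of coefficients of a system of the form (\ref{red}). We call $c$ \emph{regular} if, at $x=0$:
\begin{description}
\item[for $n=2$,] $k$ and $l$ are nonzero, and $\re m$, $\im m$ are independent;
\item[for $n=3$,] $\re m$ and $\im m$ span a contact distribution, $k$ and $l$ are transverse to it, $\kappa_1\sigma_1\neq0$ and $\sigma_2=0$.
\end{description}

We use the terminology of \cite{Ham}. A continuous map between spaces of smooth functions is \emph{tame} if locally $\|P(f)\|_s\le C_s(1+\|f\|_{s+d})$ for a fixed $d$ and all large $s$. It is \emph{smooth tame} if it is smooth and it and all its derivatives are tame. Nonlinear differential operators on a closed ball are smooth tame, and so are compositions of smooth tame maps.

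\begin{proposition}\label{P3}
Let $c^0$ be regular. There are an arbitrarily small closed coordinate ball $B$ around $0$, a neighbourhood ${\cal U}$ of $c^0$ in $C^\infty(B)$, and a smooth tame map $(c,f)\mapsto(u,v,w)$, linear in $f$, which solves (\ref{red}) on $B$ for all $c\in{\cal U}$ and $f\in C^\infty(B)$.
\end{proposition}

This is proved in Appendices A and B. The idea for $n=3$ is as follows. The operator $m$ has a large approximate kernel on one half of its characteristic set, and a large approximate cokernel on the opposite half. Complex conjugation carries the first onto the second. Eliminating $u$ from (\ref{red}) produces a term $\frac12\sigma_1k^{-1}(\bar\kappa_1\bar w)$, which therefore reaches the data that $m$ misses.

\subsection{A regular formal solution}

\begin{proposition}\label{P4}
There is a smooth pair $(\phi_0,q_0)$ such that ${\cal G}(\phi_0,q_0)-g$ vanishes to infinite order at $0$ and the coefficients of its reduced system are regular.
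\end{proposition}

\paragraph{Proof:} The pair $\phi=y_0+\iota(x^i\partial_i)$, $q=0$ solves (\ref{main}) at $0$. Suppose that the error is $O(|x|^j)$, $j\ge1$. Add to $\phi$ and $q$ homogeneous polynomials of degrees $j+1$ and $j$. Up to $O(|x|^{j+1})$, this changes ${\cal G}$ by (\ref{lin}), with the coefficients frozen at $0$ and $\nabla$ replaced by ordinary differentiation. The error of degree $j$ is thus removed by solving
\begin{equation}\label{frozen}
ku=f_1,\qquad lv=f_2,\qquad mw=f_3
\end{equation}
in homogeneous polynomials. Here $k,l,m$ are constant vector fields on ${\cal S}$, nonzero by proposition \ref{P2}, so (\ref{frozen}) is solvable. Induction and Borel's lemma give $(\phi_0,q_0)$. For $n=2$, regularity follows from proposition \ref{P2}(b).

Let $n=3$. We regard polynomials in $x$ as polynomials on $T_p{\cal M}$ that are constant along $X$. Put
$$N=n_1k+n_2l:=\eta(X,l)\,k-\eta(X,k)\,l,\qquad \omega=\eta(N,\cdot)\qquad\mbox{at }p.$$
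The covector $\omega$ annihilates $X,m,\bar m$. By proposition \ref{P2}(a) it does not vanish on $k$, $l$ or $N$. This gives the transversality of $k$ and $l$. The contact condition is that
$$\vartheta:=\frac1{2i}\,\omega([m,\bar m])=\im\eta(N,\nabla_m\bar m)$$
be nonzero at $p$. We claim that $\vartheta,\kappa_1,\sigma_1,\sigma_2$ can be given arbitrary values there.

At the step $j=1$ we may add any quadratic solution of $ku=lv=mw=0$, and later steps do not affect those values. This adds linear functions $\dot k,\dot l,\dot m$ to the 1-jets of the Minkowski components of the tetrad. The $(k,m)$ and $(l,m)$ components of (\ref{lin}), together with (\ref{rot}), give
$$P:=\eta(\dot k,m)=\frac{\beta\,kw+\alpha\,mu}{\beta-\alpha},\qquad
P':=\eta(\dot l,m)=\frac{\beta\,lw+\alpha\,mv}{\beta-\alpha}.$$
The tetrad and $d\Phi$ are unchanged at $p$. Hence the exact changes of the four quantities at $p$ are
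\begin{align*}
\Delta\sigma_2&=mP=\frac{\alpha\,m^2u}{\beta-\alpha},&
\Delta\vartheta&=\im\bar m(n_1P+n_2P')=\frac{\beta\,\im(\bar mNw)}{\beta-\alpha},\\
\Delta\sigma_1&=mP'=\frac{\alpha\,m^2v}{\beta-\alpha},&
\Delta\bar\kappa_1&=2kP=\frac{2\beta\,k^2w}{\beta-\alpha}.
\end{align*}
For $\Delta\vartheta$ we used that $\bar mmu$ and $\bar mmv$ are real.

For $Z\in\{k,l,N\}$, let $z_Z$ be the complex linear form that vanishes on $X,m,Z$ and equals $1$ on $\bar m$. For any complex constants $\lambda_i$, the polynomials
$$u=\re(\lambda_1\bar z_k^{\,2}),\qquad v=\re(\lambda_2\bar z_l^{\,2}),\qquad w=\lambda_3\,\omega z_N+\lambda_4\,\omega^2$$
solve $ku=lv=mw=0$. They satisfy
$$m^2u=\lambda_1,\quad m^2v=\lambda_2,\quad \bar mNw=\lambda_3\,\omega(N),\quad k^2w=2\lambda_3\,\omega(k)z_N(k)+2\lambda_4\,\omega(k)^2 .$$
Choosing $\lambda_1,\dots,\lambda_4$ in this order proves the claim, and with it regularity. \hfill$\Box$

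\subsection{Conclusion of the proof}
We use the Nash-Moser theorem in the following form \cite[Part III, Theorem 1.1.3]{Ham}: if the derivative of a smooth tame map between tame spaces has a smooth tame family of right inverses on an open set, then the map is locally surjective there. The spaces $C^\infty(B,\R^d)$ are tame.

Take $(\phi_0,q_0)$ from proposition \ref{P4}, and $B$ from proposition \ref{P3} so small that $d\Phi$ is invertible on it. The coefficients $c$ are obtained from $(\phi,q)$ by a nonlinear differential operator. So are $f$ from $(\phi,q,\gamma)$, and $(\dot\phi,\dot q)$ from $(\phi,q,\gamma,u,v,w)$. Proposition \ref{P3} therefore gives a smooth tame family of right inverses of $D{\cal G}$ near $(\phi_0,q_0)$. Hence the image of ${\cal G}$ contains a neighbourhood of $g_0:={\cal G}(\phi_0,q_0)$ in $C^\infty(B,\R^{10})$.

Let $\chi$ be a smooth function of compact support, equal to $1$ near $0$. Since $g-g_0$ vanishes to infinite order at $0$,
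$$g_\tau:=g_0+\chi(x/\tau)\,(g-g_0)\longrightarrow g_0\quad\mbox{in }C^\infty(B,\R^{10})\quad\mbox{as }\tau\to0 .$$
For small $\tau$ there is thus a smooth pair with ${\cal G}(\phi,q)=g_\tau$. As $g_\tau=g$ near $0$, it solves (\ref{main}) there.

Finally, let the data be analytic. Choose an analytic slice and coordinates such that $dx^n$ does not vanish on $k$, $l$ or $m$ at $0$. By (\ref{lin}) and proposition \ref{P1}, the derivative of ${\cal G}$ with respect to the ten variables $(\partial_n\phi,q)$ is invertible at the initial values. So (\ref{main}) can be solved analytically for these variables, and the Cauchy-Kovalevskaya theorem applies with $\phi=y_0+\iota(x^i\partial_i)$ on $x^n=0$. This proves theorem \ref{T1}. \hfill$\Box$

\medskip
The symmetry is essential to the smooth argument. Without it, the covectors annihilating $m$ and $\bar m$ form a plane, and one of them also annihilates $[m,\bar m]$. The estimate (\ref{E3}) of Appendix A is then unavailable near that covector.

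\section{Generalization to conformal Killing vectors and curved backgrounds}\label{S5}

\begin{theorem}\label{T2}
Theorem \ref{T1} holds for conformal Killing vectors $X_A$ of $g$, except that $a$, $b$ and the covariant tensor $H$ need not be invariant. The $X_A$ are Killing vectors of $\eta$.
\end{theorem}

\paragraph{Proof:} Extend a 4-volume form invariantly from ${\cal S}$, and let $\tilde g=\Omega^2g$ be the conformal metric with that volume form. The $X_A$ are conformal and divergence-free for $\tilde g$, hence Killing. Apply theorem \ref{T1} to $\tilde g$ and absorb $\Omega^2$ in $a$ and $b$. \hfill$\Box$

\medskip
For one symmetry, both the background and its Killing vector can be prescribed. The background may for instance be de Sitter space, or Minkowski space with a screw motion.

\begin{theorem}\label{T3}
Let $({\cal M},g)$ and $({\cal M}',\eta')$ be smooth spacetimes, $X$ a conformal Killing vector of $g$ and $Y$ a Killing vector of $\eta'$. Assume that $X(p)$ and $Y(p')$ are nonzero and not both null. Then there is a diffeomorphism $\Phi$ from a neighbourhood of $p$ onto an open subset of any given neighbourhood of $p'$, such that $\Phi_*X=Y$ and $\Phi^*\eta'=ag+bH$.
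\end{theorem}

\paragraph{Proof:} As above we may assume that $X$ is Killing. Apply proposition \ref{P2}(a) with $e=\eta'(Y,Y)(p')$, and take $y_0=p'$ and an isometry $\iota$ with $\iota X=Y(p')$. Use coordinates on ${\cal M}'$ in which $Y$ is constant. Identify its tangent spaces with $\R^{1,3}$ by a $Y$-invariant orthonormal frame, so that (\ref{main}) makes sense.

In (\ref{lin}), $\dot Q$ is replaced by the covariant variation of $Q$. The difference is an infinitesimal Lorentz transformation of $Q$, algebraic in $\xi$. It is tangent to ${\cal Q}(\eta_0)$, so the reduced system keeps the form (\ref{red}). In proposition \ref{P4}, the connection coefficients at $p'$ only add fixed constants to $\vartheta,\kappa_1,\sigma_1,\sigma_2$. The rest of section \ref{S4} is unchanged. \hfill$\Box$

\section{Examples}\label{S6}

\subsection{Null Killing vectors and horizons}
Theorem \ref{T1} applies at every point of a smooth spacetime with a nowhere vanishing null Killing vector. This includes sandwich $pp$-waves, which cannot be analytic. It applies across the ergosurface of a stationary spacetime. It also applies to the stationary and axial Killing vectors together on the future horizon of a rotating black hole, off the axis and the bifurcation surface, where their orbits are degenerate. These cases lie outside \cite{LC1,LC2} even for analytic metrics.

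\subsection{A plane wave}
Consider, for $|y^-|<\pi/2$, the vacuum plane wave
$$g=-2dy^+dy^-+\cosh^2\!y^-\,(dy^1)^2+\cos^2\!y^-\,(dy^2)^2 ,$$
whose Weyl tensor vanishes nowhere. The fields $\partial_+$, $\partial_1$ and $y^1\partial_++\tanh y^-\,\partial_1$ span a Killing algebra of $g$. They are also Killing vectors of the flat metric $-2dy^+d(\tanh y^-)+(dy^1)^2+(dy^2)^2$, so they form a subalgebra of the Poincar\'e algebra with its usual action. Given a point $p$, the element
$$X=(y^1-y^1_p)\,\partial_++(\tanh y^--\tanh y^-_p)\,\partial_1$$
vanishes at $p$, and its linear part there is nilpotent and nonzero.

Suppose that a flat metric (\ref{law}) admits $X$ as a Killing vector near $p$. The set where $b\neq0$ is dense, since $g$ is nowhere conformally flat. On that set $H$ is a spectral projector of $g^{-1}\eta$, and so is invariant under $X$. By continuity, $H$ commutes at $p$ with the linear part of $X$, which then preserves two complementary non-degenerate 2-planes. But a nilpotent skew endomorphism of such a plane is zero, and we have a contradiction.

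Thus the hypothesis $X(p)\ne0$ cannot be dropped from theorem \ref{T1}. Since $p$ was arbitrary, the three-dimensional algebra is not inherited on any open set. This disproves the conjecture stated in the introduction of \cite{LC2}.

\subsection{Bianchi IX spacetimes}
These admit three pointwise independent Killing vectors spanning $\mathfrak{su}(2)$. A subalgebra $\mathfrak{su}(2)$ of the Poincar\'e algebra generates a compact group. By averaging, this group fixes a point and a timelike vector, so its orbits lie in 2-spheres. No flat Lorentzian metric can therefore inherit the three vectors, and theorem \ref{T1} does not extend to $r=3$.

\section*{Appendix A: The a priori estimate}

We study a version of (\ref{red}) on the torus $\T^n=(\R/2\pi\mathbb Z)^n$, $n=2,3$. Write $\jp\mu=(1+|\mu|^2)^{1/2}$, $D=-i\partial$ and $\Lambda=\jp D$. The $H^s$ norm is $\|\cdot\|_s$, and $\|\cdot\|$, $\jp{\cdot,\cdot}$ refer to $L^2$.

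Fix $\delta=10^{-3}$ and a smooth function $\theta(x^n)$ with values in $[0,1]$, equal to $0$ near $x^n=0$ and to $1$ on some interval. Following a standard device, we add an absorbing term away from the origin:
$$K=k+a_1\pm\delta\,\theta\Lambda\theta,\qquad L=l+a_2\pm\delta\,\theta\Lambda\theta .$$
Either sign is allowed. For $U=(u,v,w)$, let ${\cal L}_cU$ be the left side of (\ref{red}) with $K,L$ in place of $k+a_1$, $l+a_2$.

Smooth coefficients on $\T^n$ are \emph{admissible} if $|m-\partial_1-i\partial_2|<\delta$ everywhere and the last components of $k$ and $l$ exceed $1/2$. For $n=3$ we also require, everywhere:
\begin{itemize}
\item $|k-\partial_3|<\delta$ and $|l-\partial_3|<\delta$;
\item $[m,\bar m]=hD_3$ modulo $m,\bar m$, where the real function $h$ does not vanish;
\item $|\kappa_1-\kappa|,|\kappa_2|<\delta|\kappa|$ and $|\sigma_1-\sigma|,|\sigma_2|<\delta|\sigma|$, for some complex constants $\kappa,\sigma$.
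\end{itemize}

\begin{proposition}\label{PA}
Let $c^0$ be admissible, and let $c$ be smooth and in a small $H^{10}$ neighbourhood of $c^0$, which depends only on $c^0$. Let $s,J\ge0$. If $U\in H^{-J}$ and $f={\cal L}_cU\in H^{s+1}$, then $U\in H^s$ and
\begin{equation}\label{est}
\|U\|_s\le C_{s,J}\left(\|f\|_{s+1}+(1+\|c\|_{s+J+4})\,\|U\|_{-J}\right),
\end{equation}
with $C_{s,J}$ independent of $c$.
\end{proposition}

We choose the neighbourhood so that $c$ is admissible with the same $\kappa,\sigma$, and $|h|$ has a uniform positive lower bound.

\paragraph{Weights and commutators.} For $0<\varepsilon\le1$ define the Fourier multipliers
$$W=\Lambda^s(1+\varepsilon\Lambda)^{-s-J-3},\qquad t=D_n\Lambda^{-1}.$$
Their symbols obey $|\nabla W(\mu)|\le CW(\mu)/\jp\mu$, uniformly in $\varepsilon$, and $|\nabla t(\mu)|\le C/\jp\mu$. For $I\subset[-1,1]$ put
$$|y|_{j,I}=\|W\Lambda^j1_I(t)y\|,\qquad |y|_j=\|W\Lambda^jy\|,\qquad \rho(y)=(1+\|c\|_{s+J+4})\|y\|_{-J}.$$
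These are finite for $y\in H^{-J}$ and $j\le3$, which justifies the integrations by parts below. Constants $C$, and those implied by $\lesssim$ and $O(\cdot)$, may depend on $c^0,s,J$ and the cut-offs, but not on $c$ or $\varepsilon$. For functions, $O(\cdot)$ is meant in $L^2$. By Peetre's inequality, multiplication by a fixed smooth function is bounded for $|\cdot|_j$. Note also that $|\bar y|_{j,I}=|y|_{j,-I}$.

Say that an operator $A$ has \emph{order} $d\in\{0,1\}$ if its Fourier matrix satisfies $|A_{\mu\nu}|\le b(\mu-\nu)\jp\nu^d$, where $\sum_\mu\jp\mu^jb(\mu)\le C_j(1+\|c\|_{j+2})$ for all $j\ge0$. Multiplication by a coefficient has order $0$, and $K,L,m,\bar m$ have order $1$.

\begin{lemma}\label{L1}
Let $A$ have order $d$, let $j\le1$ and $\chi\in C^\infty([-1,1])$. Let $I$ be closed and let $I'$ be a neighbourhood of $I$ in $[-1,1]$. Then
\begin{align*}
|Ay|_{j,I}&\lesssim|y|_{j+d,I'}+\rho(y),\\
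\|[W\Lambda^j\chi(t),A]y\|&\lesssim|y|_{j+d-1,I'}+\rho(y)&&\mbox{if }\supp\chi\subset I,\\
|[\chi(t),A]y|_j&\lesssim|y|_{j+d-1,I'}+\rho(y)&&\mbox{if }\supp\chi'\subset I.
\end{align*}
\end{lemma}

\paragraph{Proof:} Split each matrix according to whether $|\mu-\nu|\le\gamma\jp\nu$, for a small constant $\gamma$. In that region $W$ and $\jp\cdot$ stay comparable to their values at $\nu$ on the segment from $\nu$ to $\mu$, and $t$ varies by $O(\gamma)$. The entries therefore vanish unless $t(\nu)\in I'$. In the commutators, the mean value theorem gives an extra factor $|\mu-\nu|/\jp\nu$. In the other region $\jp\mu,\jp\nu\lesssim\jp{\mu-\nu}$, so the entries are bounded by $C\jp{\mu-\nu}^{s+J+2}b(\mu-\nu)\jp\nu^{-J}$. Young's inequality gives the first term of each estimate from the first region, and $\rho(y)$ from the second. \hfill$\Box$

\begin{lemma}\label{L2}
For $0\le j\le1$ we have $|y|_j\lesssim|Ky|_j+|y|_{j-1}+\rho(y)$, and likewise for $L$.
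\end{lemma}

\paragraph{Proof:} Choose a periodic function $\psi(x^n)$ with $\psi'=1$ wherever $\theta\neq1$, so that $k\psi\ge\frac12-C\theta^2$. We treat the plus sign in $K$. For the minus sign replace $K,\psi$ by $-K,-\psi$.

For $\tau>0$ we have $e^{-\tau\psi}Ke^{\tau\psi}=K+A_\tau$, where
$$A_\tau=\tau\,(k\psi)+\delta\,\theta e^{-\tau\psi}[\Lambda,e^{\tau\psi}]\theta$$
has order $0$. Put $Y=W\Lambda^j(e^{-\tau\psi}y)$. Lemma \ref{L1} gives, with $C$ independent of $\tau$,
$$\|(K+A_\tau)Y\|\le C\|Y\|+C_\tau\left(|Ky|_j+|y|_{j-1}+\rho(y)\right).$$
Integration by parts, followed by interpolation, gives
\begin{align*}
\re\jp{(K+A_\tau)Y,Y}&\ge(\tau/2-C)\|Y\|^2+\delta\|\theta Y\|_{1/2}^2-C_\tau\|\theta Y\|^2\\
&\ge(\tau/2-C)\|Y\|^2-C'_\tau\|Y\|_{-1}^2 .
\end{align*}
Fix $\tau$ large, and use $\|Y\|_{-1}\lesssim|y|_{j-1}$ and $|y|_j\lesssim\|Y\|$. \hfill$\Box$

\paragraph{Three elementary inequalities.} The splitting of frequencies used below is that of Kohn \cite{Kohn}, and (\ref{E3}) is the classical subelliptic estimate. For $n=3$ assume $h>0$. If $h<0$, the intervals for $t$ are reflected throughout. Let $y\in H^2$. A condition on $t$ refers to the Fourier support of $y$. Then
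\begin{align}
\|y\|_1&\lesssim\|my\|+\|y\|&&\mbox{if }n=2,\mbox{ or }n=3\mbox{ and }|t|\le\tfrac9{10},\label{E1}\\
\|y\|_1&\lesssim\|Ky\|+\|y\|&&\mbox{if }n=3\mbox{ and }|t|\ge\tfrac1{10},\label{E2}\\
\|y\|_{1/2}&\lesssim\|my\|+\|y\|&&\mbox{if }n=3\mbox{ and }t\ge\tfrac1{10}.\label{E3}
\end{align}
The first follows from $\|(m-\partial_1-i\partial_2)y\|\le\delta\|y\|_1$. The second follows from
\begin{equation}\label{Kd}
\|(K-\partial_3)y\|\le2\delta\|y\|_1+C\|y\|,
\end{equation}
which also holds for $L$. For the third, integration by parts gives
$$\|my\|^2-\|\bar my\|^2=\re\jp{hD_3y,y}+O\big(\|y\|(\|my\|+\|\bar my\|)\big),$$
so that $\re\jp{hD_3y,y}\le C(\|my\|^2+\|y\|^2)$. Write $D_3y=M^2y$, where $M=\Lambda^{1/2}\chi(t)$ and $\chi$ is smooth and positive with $\chi(t)^2=t$ for $t\ge\frac1{10}$. Then
$$\jp{hD_3y,y}=\jp{My,hMy}+\jp{My,[M,h]y}.$$
The first term dominates $\|y\|_{1/2}^2$. The operator $[M,h]$ is bounded on $L^2$, because the symbol of $M$ is Lipschitz. This proves (\ref{E3}).

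\paragraph{Proof of proposition \ref{PA}.} Set
$$E=|w|_1+|u|_{1/2}+|v|_{1/2}\quad(n=2),\qquad E=|w|_0+|u|_1+|v|_1\quad(n=3).$$
Let $E'$ be the same sum with each index lowered by $\frac12$, and put $R=|f|_1+E'+\rho(U)$. It suffices to prove
\begin{equation}\label{goal}
E\lesssim R .
\end{equation}
Indeed, $E'\le\gamma E+C_\gamma\|U\|_{-J}$ for every $\gamma>0$. So (\ref{goal}) gives $E\lesssim\|f\|_{s+1}+\rho(U)$, and the proposition follows by monotone convergence as $\varepsilon\to0$.

For $n=2$, (\ref{goal}) follows from lemma \ref{L1}, from (\ref{E1}) applied to $Ww$, and from lemma \ref{L2} with $j=\frac12$. Let $n=3$.

\emph{Step 1: $|w|_{1,I}\lesssim R$ for every closed $I\subset(-\frac9{10},1]$.} Let $j\le\frac12$ and let $I'$ be a slightly larger neighbourhood of $I$. Let $\chi$ be supported in the interior of $I'$, and in one of $(-\frac9{10},\frac9{10})$ and $(\frac1{10},1]$. The third equation and lemma \ref{L1} give
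$$\|mW\Lambda^j\chi(t)w\|\lesssim|w|_{j,I'}+R .$$
Take two such cut-offs with sum $1$ on $I$. Then (\ref{E1}) and (\ref{E3}) yield $|w|_{j+1/2,I}\lesssim|w|_{j,I'}+R$. Apply this with $j=\frac12,0,-\frac12$, enlarging the set each time, and use $|w|_{-1/2}\le R$.

\emph{Step 2: $|u|_{1,[-1/2,1/2]}+|v|_{1,[-1/2,1/2]}\lesssim R$.} First let $\chi$ be supported in $\{\frac1{10}<|t|<\frac9{10}\}$. The first equation, lemma \ref{L1} and step 1 give $\|KW\chi(t)u\|\lesssim R$. By (\ref{E2}), $|u|_{1,I}\lesssim R$ for every closed subset $I$ of that region.

Now let $\chi$ equal $1$ on $[-\frac12,\frac12]$ and be supported in $(-\frac35,\frac35)$. In
$$K\chi(t)u=\chi(t)\big(f_1+\re(\kappa_1w)\big)+[K,\chi(t)]u ,$$
the first term has $|\cdot|_1\lesssim R$ by step 1. So has the second, by the last estimate of lemma \ref{L1} and what was just shown. Lemma \ref{L2} gives $|\chi(t)u|_1\lesssim R$. The argument for $v$ is identical.

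\emph{Step 3: the remaining frequencies.} Let $\chi$ take values in $[0,1]$, equal $1$ on $[\frac12,1]$ and be supported in $(\frac15,1]$. Put
$$(u_+,v_+,w_+)=W\Lambda\chi(t)\,(u,v,w),\qquad z=W\chi(t)\,\bar w .$$
Since $u$ and $v$ are real, steps 1 and 2 give
\begin{equation}\label{rest}
\|w_+\|\lesssim R,\qquad E\lesssim\|u_+\|+\|v_+\|+\|z\|+R .
\end{equation}
Apply $W\chi(t)$ to the first two equations and to the conjugate of the third, and $W\Lambda\chi(t)$ to the third. By lemma \ref{L1} and step 1,
\begin{gather}
2K\Lambda^{-1}u_+=\bar\kappa_1z+O(R),\qquad 2L\Lambda^{-1}v_+=\bar\kappa_2z+O(R),\label{s1}\\
\bar mz=O(E+R),\qquad mw_+=\sigma_1u_++\sigma_2v_++O(R).\label{s2}
\end{gather}
As $\partial_3\Lambda^{-1}=it$, equations (\ref{Kd}) and (\ref{s1}) imply
\begin{align*}
\|2it\,u_+-\bar\kappa z\|&\le4\delta\|u_+\|+\delta\|\kappa z\|+CR,\\
\tfrac25\|v_+\|&\le4\delta\|v_+\|+\delta\|\kappa z\|+CR .
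\end{align*}
Hence
\begin{equation}\label{s3}
\|\kappa z\|\le3\|u_+\|+CR,\qquad \|v_+\|\le\|u_+\|+CR .
\end{equation}
Together with (\ref{s2}), this shows that
$$\bar\kappa z=2it\,u_++e_1,\qquad \sigma^{-1}mw_+=u_++e_2,\qquad \|e_1\|,\|e_2\|\le7\delta\|u_+\|+CR .$$
We take the scalar product of these two identities. As $t\ge\frac15$ on the Fourier support of $u_+$,
$$\tfrac13\|u_+\|^2\le|\kappa/\sigma|\,|\jp{mw_+,z}|+CR\,(E+R).$$
The adjoint of $m$ is $-\bar m$ plus a bounded function. So (\ref{rest}) and (\ref{s2}) give
$$|\jp{mw_+,z}|\le\|w_+\|\,(\|\bar mz\|+C\|z\|)\lesssim R\,(E+R).$$
With (\ref{rest}) and (\ref{s3}) we obtain $E^2\lesssim R(E+R)$, which is (\ref{goal}). \hfill$\Box$

\section*{Appendix B: The right inverse}

We now prove proposition \ref{P3}. Its conclusion is unaffected by a change of chart, by multiplying the equations by nonzero constants (real for the first two), or by a constant real rescaling of $v$.

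\paragraph{Extension to the torus.} After such changes, a regular $c^0$ agrees near $0$ with admissible coefficients on $\T^n$.

For $n=2$, choose a linear chart with $m(0)$ proportional to $\partial_1+i\partial_2$. Rotate it so that the last components of $k(0)$ and $l(0)$ are nonzero. Normalize the equations, and join the coefficients to their values at $0$ by a cut-off of small support.

For $n=3$, Darboux's theorem gives a chart in which the contact distribution is $\ker(dy^3+y^2dy^1)$. A linear change of $(y^1,y^2)$ multiplies $y^2dy^1$ by a constant and adds the differential of a quadratic polynomial. Both effects can be absorbed in $y^3$, so we may assume that $m(0)=\partial_1+i\partial_2$.

Fix a small $\varepsilon>0$ and substitute $(\lambda y^1,\lambda y^2,\lambda^2\varepsilon^{-2}y^3)$ for $y$. The distribution becomes $\ker(dy^3+\varepsilon^2y^2dy^1)$, and $m(0)$ keeps its direction. For small $\lambda$, the lines spanned by $k(0)$ and $l(0)$ are within $\varepsilon$ of that of $\partial_3$. Define new coordinates $x$ by
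$$y^1=x^1\cos x^3+x^2\sin x^3,\qquad y^2=\frac{\varrho}{1-\varepsilon\varrho},\qquad y^3=x^3+\varepsilon y^1,$$
where $\varrho=x^2\cos x^3-x^1\sin x^3$. The Jacobian at $0$ is the identity up to $O(\varepsilon)$, and
$$(1-\varepsilon\varrho)(dy^3+\varepsilon^2y^2dy^1)=dx^3+\varepsilon(\cos x^3\,dx^1+\sin x^3\,dx^2)=:\omega_\varepsilon .$$
The form $\omega_\varepsilon$ is a contact form on all of $\T^3$, and it annihilates $m_*=\partial_1+i\partial_2-\varepsilon e^{ix^3}\partial_3$.

Normalize the equations so that $k,l,m$ are within $O(\varepsilon)$ of $\partial_3,\partial_3,m_*$ at $0$. Rescale $v$ and the second equation so that $|\kappa_2(0)|<\delta|\kappa_1(0)|$. This preserves $\sigma_2(0)=0$. With a cut-off of small support, join $k,l,m$ to $\partial_3,\partial_3,m_*$, and the scalar coefficients to their values at $0$. The real and imaginary parts of the resulting $m$ span $\ker\omega_\varepsilon$, so $h$ vanishes nowhere. For small $\varepsilon$ the coefficients are admissible. We still call them $c^0$.

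\paragraph{Inversion on the torus.} Fix the plus sign in ${\cal L}_c$, and take transposes with respect to the real pairing
$$(U,U')=\int\big(uu'+vv'+\re(ww')\big).$$
The operator $-{\cal L}_c^t$ has the same form as ${\cal L}_c$. It has the same $k,l,m$, other functions $a_j$, the opposite sign of the absorbing term, and $(-\sigma_j,-\kappa_j)$ in place of $(\kappa_j,\sigma_j)$. Proposition \ref{PA} therefore applies to both operators. With Rellich's theorem, it shows that the kernels ${\cal Z}$ of ${\cal L}_{c^0}$ and ${\cal Z}'$ of ${\cal L}_{c^0}^t$ are finite-dimensional spaces of smooth functions.

The elements of ${\cal Z}'$ supported in a closed ball $B$ around $0$ form a subspace that decreases to $\{0\}$ as $B$ shrinks. It is thus $\{0\}$ for small $B$. Fix such a $B$, on which moreover $\theta=0$ and $c^0$ has its original values. Then there are smooth $e_j$ that \emph{vanish on $B$} and are dual to a basis of ${\cal Z}'$. Choose also smooth $e'_i$ dual to a basis of ${\cal Z}$. For real $\lambda_j$ put
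$$\widehat{\cal L}_c(U,\lambda)=\Big({\cal L}_cU+\sum_j\lambda_je_j,\ \big((U,e'_i)\big)_i\Big).$$
Its transpose has the same form, with $e$ and $e'$ exchanged. For $c=c^0$ both are injective. Indeed, if $\widehat{\cal L}_{c^0}(U,\lambda)=0$, pairing with ${\cal Z}'$ gives $\lambda=0$, and then $U\in{\cal Z}$ vanishes because all $(U,e_i')$ do. The transpose is treated in the same way.

For $c$ in some $C^\infty$ neighbourhood of $c^0$ and all smooth $U$, we have
\begin{equation}\label{low}
\|U\|+|\lambda|\le C\,\|\widehat{\cal L}_c(U,\lambda)\|_2 ,
\end{equation}
and likewise for the transpose. Otherwise there would be $c_\nu\to c^0$ and $(U_\nu,\lambda_\nu)$ with $\|U_\nu\|+|\lambda_\nu|=1$, whose images tend to $0$ in $H^2$. By (\ref{est}) the $U_\nu$ are bounded in $H^1$. A subsequence then converges in $L^2$ to a nonzero element of the kernel of $\widehat{\cal L}_{c^0}$, which is impossible.

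Let $F$ be a smooth right side. The transposed estimate and the Hahn-Banach theorem give a solution of $\widehat{\cal L}_c(U,\lambda)=F$ with $U\in H^{-2}$, and $U$ is smooth by proposition \ref{PA}. So $\widehat{\cal L}_c$ is bijective on smooth data. By (\ref{est}) with $J=0$ and (\ref{low}), its inverse ${\cal V}_c$ satisfies
$$\|{\cal V}_cF\|_s\le C_s\big(\|F\|_{s+2}+\|c\|_{s+4}\|F\|_2\big)$$
for every $s\ge0$, on a neighbourhood of $c^0$ that does not depend on $s$.

Since $\widehat{\cal L}_c$ is affine in $c$, the identity ${\cal V}_c-{\cal V}_{c'}={\cal V}_c(\widehat{\cal L}_{c'}-\widehat{\cal L}_c){\cal V}_{c'}$ shows that $(c,F)\mapsto{\cal V}_cF$ is continuous and differentiable. Its derivative in $c$ is $-{\cal V}_c(D\widehat{\cal L}\cdot\dot c){\cal V}_cF$. By iteration, the map is smooth tame.

\paragraph{Restriction to the ball.} Let ${\cal E}:C^\infty(B)\to C^\infty(\T^n)$ be a linear extension operator that is bounded in every $C^s$ norm \cite{Seeley}. Given $c$ near $c^0|_B$ and $f\in C^\infty(B)$, put
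$$\tilde c=c^0+{\cal E}(c-c^0|_B),\qquad (U,\lambda)={\cal V}_{\tilde c}({\cal E}f,0).$$
Both $\theta$ and the $e_j$ vanish on $B$, so $U|_B$ solves (\ref{red}). It is linear in $f$ and smooth tame in $(c,f)$. \hfill$\Box$

\begin{thebibliography}{99}
\bibitem{LS} J. Llosa and D. Soler, On the degrees of freedom of a semi-Riemannian metric, \emph{Class. Quantum Grav.} {\bf 22} (2005) 893.
\bibitem{CLS} B. Coll, J. Llosa and D. Soler, Three-dimensional metrics as deformations of a constant curvature metric, \emph{Gen. Rel. Grav.} {\bf 34} (2002) 269.
\bibitem{LC1} J. Llosa and J. Carot, Flat deformation theorem and symmetries in spacetime, \emph{Class. Quantum Grav.} {\bf 26} (2009) 055013; arXiv:0809.1030.
\bibitem{Harte} A. I. Harte, Taming the nonlinearity of the Einstein equation, \emph{Phys. Rev. Lett.} {\bf 113} (2014) 261103; arXiv:1409.4674.
\bibitem{LC2} J. Llosa and J. Carot, Flat deformation of a spacetime admitting two commuting Killing fields, \emph{Class. Quantum Grav.} {\bf 27} (2010) 245006; arXiv:0907.3608.
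\bibitem{DY} D. DeTurck and D. Yang, Existence of elastic deformations with prescribed principal strains and triply orthogonal systems, \emph{Duke Math. J.} {\bf 51} (1984) 243.
\bibitem{Lewy} H. Lewy, An example of a smooth linear partial differential equation without solution, \emph{Ann. of Math.} {\bf 66} (1957) 155.
\bibitem{Hor} L. H\"ormander, Differential equations without solutions, \emph{Math. Ann.} {\bf 140} (1960) 169.
\bibitem{Ham} R. S. Hamilton, The inverse function theorem of Nash and Moser, \emph{Bull. Amer. Math. Soc.} {\bf 7} (1982) 65.
\bibitem{Stein} E. M. Stein, An example on the Heisenberg group related to the Lewy operator, \emph{Invent. Math.} {\bf 69} (1982) 209.
\bibitem{Kohn} J. J. Kohn, Estimates for $\bar\partial_b$ on pseudoconvex CR manifolds, \emph{Proc. Sympos. Pure Math.} {\bf 43} (1985) 207.
\bibitem{Seeley} R. T. Seeley, Extension of $C^\infty$ functions defined in a half space, \emph{Proc. Amer. Math. Soc.} {\bf 15} (1964) 625.
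\end{thebibliography}

\end{document}
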